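\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\begin{document}

\title{Optical Absorption near the Strong-Coupling Limit of Eliashberg Theory:\\
Forbidden Edges and Line Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At infinite coupling and zero temperature an Eliashberg superconductor absorbs
light in sharp lines which obey a parity selection rule. We derive the
asymptotically exact spectrum at large finite coupling and low temperature. It is
controlled by the mean energy $\Theta$ of a phonon mode. Each forbidden transition
turns into an absorption edge. The first edge lies at twice the gap $\Delta_0$ and
has the height $\pi^2\Theta/2\Delta_0$ in units of the normal conductivity,
independently of the shape of the phonon spectrum and of impurity scattering. The
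entire continuum of order $\Theta$ is obtained in closed form. The allowed lines
shift by $-2\Theta\ln(\bar E/\Theta)$, where $\bar E$ is the coupling energy. In
the dirty limit they share one asymmetric profile, convolved with Lorentzians whose
widths are given explicitly.

\medskip\noindent PACS number(s): 74.25.Gz, 74.20.Fg
\end{abstract}

\maketitle

\section{Introduction}

In weak-coupling theory a dirty superconductor at zero temperature begins to absorb
at twice the gap, and its conductivity rises continuously from there \cite{mb}.
Eliashberg's theory \cite{eli} has a second universal limit, in which the phonon
frequencies vanish and $\lambda$ diverges at fixed
$\bar E=\hbar(\lambda\langle\Omega^2\rangle)^{1/2}$. We set $\hbar=k_B=\bar E=1$.
The excitations in this limit form discrete levels $E_n$ with residues $P_n$
\cite{mar91,kar91,com95}, and the gap is $\Delta_0=E_1$. Combescot, Dolgov, Rainer
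and Shulga \cite{cdrs} showed that the conductivity for $T\to0$ is
\begin{equation}\label{lines}
\frac{\re\sigma(\omega)}{\sigma_N}=\frac{4\pi^2}{\omega}
\sum_{m\ {\rm odd}}\ \sum_{n\ {\rm even}}P_mP_n\,\delta(\omega-E_m-E_n).
\end{equation}
Pairs of equal parity are missing, so the threshold lies at $E_1+E_2=3.6\Delta_0$.

Away from the point $\lambda=\infty$, $T=0$ these authors proceeded numerically.
They found that the lines broaden and move, and that a weak threshold reappears at
$2\Delta_0$. More is known about the one-particle spectrum. Combescot \cite{com95}
gave an approximate treatment of its thermal smearing. Wu {\it et al.} \cite{wu21}
studied the limit as the case $\gamma=2$ of the $\gamma$ model, and considered a
finite Debye frequency. Yuzbashyan and Altshuler \cite{yuz22} found that the low
levels become bands with a width of the order of the phonon frequency. Recent work
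on the dynamics in this limit concerns the amplitude mode \cite{dze26}. To our
knowledge the strength of the forbidden absorption and the shapes of the optical
lines have not been determined analytically.

We determine both in this paper. The small parameter is
\begin{equation}\label{Theta}
\Theta=\int d\mu(\nu)\,\theta(\nu),\qquad
\theta(\nu)=\frac{\nu}{2}\coth\frac{\nu}{2T},\qquad
d\mu=2\nu\,\alpha^2F(\nu)\,d\nu ,
\end{equation}
where $\int d\mu=\bar E^2=1$. It equals $T$ at infinite coupling, and
$1/(2\sqrt\lambda)$ for an Einstein phonon at $T=0$. We let $\Theta\to0$ with all
phonon frequencies below a fixed multiple of $\Theta$. This covers any bounded
spectrum of fixed shape and any ratio of $T$ to the phonon frequencies. It includes
the finite-temperature problem of Ref.~\cite{cdrs}, where $\mu$ is concentrated at
$\nu=0$. As in that paper, scattering is isotropic and there is no Coulomb
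pseudopotential.

Section II sets up the equations and controls the solution on the imaginary axis.
Section III derives the excitation spectrum, first between the levels and then
inside them. The absorption follows in Sec.~IV, where the main results are
Eqs.~(\ref{cont}), (\ref{edge}) and (\ref{shape}). Section V concludes.

\section{Conductivity near the Strong-Coupling Limit}

We use Combescot's angle, $\sin\varphi=\epsilon/\Delta(\epsilon)$, and combine the
normal and anomalous Green's functions into
\begin{equation}
f(\epsilon)=\frac{\Delta+\epsilon}{\sqrt{\Delta^2-\epsilon^2}}
=\frac{1+\sin\varphi}{\cos\varphi}=e^{u},\qquad
\hat f(\epsilon)=-\frac1{f(\epsilon)}=-f(-\epsilon^*)^* .
\end{equation}
Their spectral measures are $\rho(E)=\im f(E+i0)/\pi$ and $\hat\rho(E)=\rho(-E)$.
Throughout, $\epsilon=x+iy$, and $C$ denotes constants independent of $\Theta$.

We call a function $h$ causal if it is analytic with $\im h\ge0$ for $y>0$. The
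following facts are standard \cite{don}. Causal functions form a normal family.
Their convergence implies weak convergence of $d\rho/(1+E^2)$, provided the limit
has no term linear in $\epsilon$. They obey
\begin{equation}\label{harnack}
|h^{(k)}(\epsilon)|\le k!\,\im h(\epsilon)/y^k .
\end{equation}
Hence $|h|$ and $\im h$ change by bounded factors over horizontal distances $O(y)$,
and by at most a factor $y_1/y_2$ on a vertical descent from $y_1$ to $y_2$. If $f$
is causal, so are $\hat f$ and $u$, and $\im u\le\pi$.

The renormalized energy and gap enter through
$\Sigma_\pm=\tilde\epsilon\pm\tilde\Delta$, with $f^2=-\Sigma_+/\Sigma_-$. In
spectral form the Eliashberg equations read
\begin{equation}\label{spectral}
\Sigma_+=\epsilon+\frac{f}{2\tau_{\rm imp}}+\frac\pi2\int\frac{d\mu}{\nu}\int d\rho(E)
\left[\frac{n_B(\nu)+1-n_F(E)}{E+\nu-\epsilon}
+\frac{n_B(\nu)+n_F(E)}{E-\nu-\epsilon}\right],
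\end{equation}
with the same subtraction at large $|E|$ as in $f$. For $\Sigma_-$ one replaces
$f,\rho$ by $\hat f,\hat\rho$. We separate the terms containing $n_F$, in the
spirit of Ref.~\cite{msc}. This gives
\begin{equation}\label{sigma}
\Sigma_+=c_0f+a-\frac\pi2{\cal M}f,\qquad
\Sigma_-=c_0\hat f+b-\frac\pi2{\cal M}\hat f ,
\end{equation}
where $c_0=1/2\tau_{\rm imp}+\pi\int d\mu\,\theta/\nu^2$ and
\begin{align}
a(\epsilon)&=\epsilon+\pi\int d\mu\int
\frac{n_F(E)\,d\rho(E)}{(E-\epsilon)^2-\nu^2},\label{adef}\\
{\cal M}f&=\int d\mu\left[\frac{f(\epsilon+\nu)-f(\epsilon-\nu)}{2\nu}
-\theta\,\frac{f(\epsilon+\nu)+f(\epsilon-\nu)-2f(\epsilon)}{\nu^2}\right].
\end{align}
The function $b$ is given by (\ref{adef}) with $\hat\rho$. The constant $c_0$
cancels from $\Sigma_+/f+f\Sigma_-=0$, and we are left with the exact equation
\begin{equation}\label{exact}
{\cal N}[u]=\frac{ae^{-u}+be^{u}}{\pi},\qquad
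{\cal N}[u]=\int d\mu\left[\frac{S(\nu)-S(-\nu)}{2\nu}
-\theta\,\frac{S(\nu)+S(-\nu)}{\nu^2}\right],
\end{equation}
where $S(\nu)=\sinh[u(\epsilon+\nu)-u(\epsilon)]$. Taylor's formula gives
\begin{equation}\label{taylor}
{\cal N}[u]=u'-\Theta u''+O(\Theta^2\sup|S'''|).
\end{equation}
By (\ref{harnack}) the remainder is $O(\Theta^2\im u/y^3)$ for $y\ge\Theta$. Such a
bound is not available on the real axis, and we therefore work above it.

The conductivity \cite{nam}, before integration over the band energy $\xi=c_0s$, is
\begin{gather}
\frac{\re\sigma}{\sigma_N}=\frac1{\pi\omega}\int dE\,[n_F(E-\omega)-n_F(E)]
\int ds\,{\rm Tr}\,[\im{\bf g}_s(E)\im{\bf g}_s(E-\omega)],\label{kubo}\\
{\bf g}_s=\frac1{s^2+z^2}\begin{pmatrix}zf&s\\ s&z\hat f\end{pmatrix},
\qquad z=\frac{\Sigma_+}{c_0f}.\nonumber
\end{gather}
Here $\sigma_N$ is the Drude conductivity for the scattering rate $2c_0$. The dirty
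limit is $c_0\to\infty$, $z=1$. It is automatic for $\lambda=\infty$ and $T>0$, and
it was also used at finite $\lambda$ in Ref.~\cite{cdrs}. In this limit
(\ref{kubo}) is a convolution,
\begin{equation}\label{conv}
\frac{\re\sigma}{\sigma_N}=\frac{\pi^2}{\omega}\,(1-e^{-\omega/T})\,
(\rho^>*\hat\rho^>)(\omega),\qquad
\rho^>=(1-n_F)\rho,\quad \hat\rho^>=(1-n_F)\hat\rho .
\end{equation}

We take the solution $f_0$ at $\Theta=0$ from Refs.~\cite{com95,wu21}, and use the
following properties. It is causal and meromorphic, with
$\rho_0=\sum_n2P_n\delta(E-\eta_nE_n)$, $\eta_n=(-1)^{n-1}$, and it satisfies
\begin{equation}\label{limit}
\pi f_0'=a_0+b_0f_0^2,\quad
a_0=\epsilon+\sum_{k\ \rm even}\frac{2\pi P_k}{(E_k+\epsilon)^2},\quad
b_0=\epsilon+\sum_{k\ \rm odd}\frac{2\pi P_k}{(E_k+\epsilon)^2}.
\end{equation}
From now on $\varphi$ denotes the angle of this solution. It is real on the real
axis, with $\varphi(E_n)=(n-\frac12)\pi$ and $\varphi'(E_n)=1/P_n$. On the imaginary
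axis the limiting gap function is positive, decreasing, and asymptotically
proportional to $\omega^{-2}$.

We first show that $f$ is close to $f_0$ at the Matsubara frequencies. With
$f(i\omega_n)=e^{i\chi_n}$ the gap equation is
\begin{equation}
{\cal G}_n\equiv\omega_n\cos\chi_n-\pi T\sum_{m\ne n}\lambda(\omega_n-\omega_m)
\sin(\chi_n-\chi_m)=0,\qquad \lambda(\omega)=\int\frac{d\mu}{\nu^2+\omega^2}.
\end{equation}
For a causal trial function, $2i{\cal G}_n$ is the value of
$a/f+bf-\pi{\cal N}[u]$ at $i\omega_n$. Take the trial function
$f_0(\epsilon/\kappa)$ with $\kappa$ near 1. At $\Theta=0$, scaling gives
${\cal G}=(1-\kappa^{-2})\,\omega\cos\chi$.

The logarithm of this trial function is analytic, with bounded imaginary part, in a
disk of radius proportional to $1+\omega$ around $i\omega$. By (\ref{adef}) and
(\ref{taylor}) the correction to $a/f+bf-\pi{\cal N}[u]$ is therefore
$O(\Theta/(1+\omega^2))$. The correction is real for small real $\epsilon$, so its
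imaginary part is $O(\Theta\omega/(1+\omega^3))=O(\Theta\,\omega\cos\chi)$. Thus
${\cal G}_n$ is positive for $\kappa_+=1+C\Theta$ and negative for
$\kappa_-=1-C\Theta$, at all $\omega_n>0$, if $C$ is large.

For $T>0$ and finite $\lambda$ we now iterate the Eliashberg equations,
\begin{equation}
\tan\chi_n\ \longleftarrow\
\frac{\omega_n+\pi T\sum_m\lambda(\omega_n-\omega_m)\sin\chi_m}
{\pi T\sum_m\lambda(\omega_n-\omega_m)\cos\chi_m}.
\end{equation}
This map preserves the order of angles in $[0,\pi/2]$, because $\chi$ is odd and
$\lambda(\omega_n-\omega_m)>\lambda(\omega_n+\omega_m)$ for positive frequencies. It
raises $\chi_n$ when ${\cal G}_n>0$. The iterates of $\chi_0(\omega/\kappa_+)$
therefore increase to a solution which lies below $\chi_0(\omega/\kappa_-)$.

This is the physical solution. Indeed, Rens \cite{rens} proved that for a positive
decreasing kernel with power-law decay there is at most one solution at $T>0$ with
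a positive gap function and $\sum_{\omega_n>0}\omega_n(1-\sin\chi_n)<\infty$. The
solution is also causal, since each iterate is the geometric mean of the causal
functions $\Sigma_+$ and $-1/\Sigma_-$. The cases $T=0$ and $\lambda=\infty$ are
obtained as limits, which preserve causality and the two bounds. Using
$|\chi_0'|\le C/(1+|\omega|)$ we conclude that
\begin{equation}\label{rate}
|\chi_n-\chi_0(\omega_n)|\le C\Theta\min(|\omega_n|,1).
\end{equation}
In particular $f\to f_0$ in the upper half plane.

\section{Excitation Spectrum}

We begin with the spectral weight deep in the gap. Since $T\le\Theta$, there is a
Matsubara frequency $\omega_*$ between $\Theta$ and $8\Theta$. By (\ref{rate}),
\[
\int\frac{d\rho}{E^2+\omega_*^2}=\frac{\sin\chi(\omega_*)}{\omega_*}
\ \longrightarrow\ \chi_0'(0)=\int\frac{d\rho_0}{E^2}.
\]
The region $|E|>E_1/2$ exhausts this limit by itself. Hence
\begin{equation}\label{subgap}
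\int_{|E|\le E_1/2}\frac{d\rho}{E^2+\Theta^2}=o(1),\qquad
\int n_F(|E|)\,d\rho=o(\Theta^2).
\end{equation}
It follows that, uniformly on bounded parts of the region $y\ge\max(\Theta,|x|/C)$,
\begin{equation}\label{sector}
f'=f_0'+o(1),\qquad f'''=O(1)+o(y^{-2}).
\end{equation}
Integration from $i\omega_*$ gives $f=f_0+o(\Theta)$ at the point
$\epsilon_0=(1+i)\Theta$.

To separate the damping from mere displacements of the levels, we introduce an
undamped reference function $f_r$ by
\begin{equation}
\pi f_r'=a_r+b_rf_r^2,\qquad f_r(\Theta)=f_0(\Theta),\qquad
a_r=\epsilon+\pi\int_{E<0}\frac{d\rho}{(E-\epsilon)^2},
\end{equation}
with $b_r$ formed from $\hat\rho$. These coefficients are analytic for $x>0$ and real
on the real axis. By (\ref{subgap}) they tend to $a_0,b_0$ uniformly on bounded parts
of $x\ge\Theta$. So $f_r$ has real poles and zeros $E_n^r\to E_n$. The residues of
$f_r$ at the odd levels, and of $-1/f_r$ at the even ones, are $-w_n$, with
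$w_n\to2P_n$.

Equations (\ref{adef}) and (\ref{subgap}) show that $a-a_r$ and $b-b_r$ are
$O(\Theta^2)+o(\Theta^2/y^2)$ for $x,y\ge\Theta$. On bounded parts of this region
(\ref{exact}) thus becomes
\begin{equation}\label{pert}
f'=\frac{a_r+b_rf^2}{\pi}+\Theta fu''+{\cal R},\qquad
|{\cal R}|\le C\Theta^2\left[\frac{1+|f|^2}{y^2}+\frac{|f|\im u}{y^3}\right].
\end{equation}

We integrate (\ref{pert}) along the diagonal $x=y$, starting at $\epsilon_0$. There we
may use (\ref{sector}) in (\ref{taylor}), and obtain
$\int|{\cal R}\,d\epsilon|=o(\Theta)$. The function $q=(f-f_r)/\Theta$ obeys
\[
(q-f')'=\frac{b_r}{\pi}(f+f_r)\,q-\frac{f'^2}{f}+\frac{\cal R}{\Theta},
\qquad q(\epsilon_0)=o(1).
\]
Hence $q$ converges uniformly on the diagonal to the solution of
\begin{equation}\label{f1}
f_1'=\frac2\pi b_0f_0f_1+f_0''-\frac{f_0'^2}{f_0},\qquad f_1(0)=0 .
\end{equation}
Equation (\ref{pert}) extends this convergence to compact subsets of the open first
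quadrant.

To reach the real axis we descend vertically from $(1+i)x$. On the diagonal $\im u$
and $|f-1|$ are $O(x)$. Below it (\ref{harnack}) gives
\begin{equation}\label{descent}
\im u+|f-1|\le Cx^2/y,\qquad |u''|\le Cx^2/y^3,\qquad |f|^{\pm1}\le Cx/y .
\end{equation}
The bounds on $|f-1|$ and $|f|^{\pm1}$ hold for $f_r$ too. A Riccati equation with
bounded coefficients is a Lipschitz flow on the Riemann sphere. By (\ref{pert}) and
Gronwall's inequality, the chordal distance of $f$ and $f_r$ is therefore at most
$C\Theta(x/y)^2$ for $y\ge\Theta$. This yields
\begin{equation}\label{poly}
|f-f_r|+|\hat f-\hat f_r|\le C\Theta\,(x/y)^4,\qquad x\ge\Theta,\quad 0<y\le x .
\end{equation}
For $y<\Theta$ this inequality follows directly from (\ref{descent}).

Convergence of analytic functions under a uniform power bound in $1/y$ implies
convergence of their boundary values as distributions \cite{hor}. Applied on the scale
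$t$, the same bound shows that $\rho$ has weight at most $C\Theta t$ in $[t,2t]$ for
$2\Theta\le t\le E_1/4$. Together with (\ref{subgap}), this excludes a contribution of
order $\Theta$ from $E=0$ or from negative energies. On the whole real line, therefore,
\begin{equation}\label{rhoexp}
\rho^>=\rho_r+\Theta\rho_1+o(\Theta),\qquad
\hat\rho^>=\hat\rho_r+\Theta\hat\rho_1+o(\Theta),
\end{equation}
as distributions. Here $\rho_r$ and $\hat\rho_r$ consist of sharp odd and even levels,
respectively. For $E>0$, $\pi\rho_1=\im f_1$ and $\pi\hat\rho_1=\im(f_1/f_0^2)$. Both
corrections vanish for $E<E_1$.

The correction is easily found. Setting $f_1=\varphi_1/(1-\sin\varphi)$ turns
(\ref{f1}) into
\begin{equation}\label{phi1}
\varphi_1'=V\varphi_1+\varphi''+\varphi'^2\tan\varphi,\qquad
V(\epsilon)=2\cos\varphi\sum_k\frac{\eta_kP_k}{(E_k+\epsilon)^2}.
\end{equation}
On the real axis the only imaginary source is
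$\im\tan\varphi=\pi\sum_kP_k\delta(E-E_k)$. Since $\varphi'(E_k)=1/P_k$, we get
$\im\varphi_1=\pi\beta$ with
\begin{equation}\label{beta}
\beta(E)=\sum_{E_k<E}\frac1{P_k}\exp\int_{E_k}^{E}V(\epsilon)\,d\epsilon,\qquad
\rho_1=\frac{\beta}{1-\sin\varphi},\qquad \hat\rho_1=\frac{\beta}{1+\sin\varphi}.
\end{equation}
The singularities of $\varphi_1$ are only logarithmic. The formula for $\rho_1$ thus
holds everywhere except at the odd levels, and that for $\hat\rho_1$ except at the even
ones. Equation (\ref{phi1}) also shows that the limit
\begin{equation}\label{dn}
d_n=-\lim_{\epsilon\to E_n}\left[P_n\varphi_1+\ln(E_n-\epsilon)\right]
\end{equation}
exists. Its imaginary part is $-\gamma_n$, where
\begin{equation}\label{gamma}
\gamma_n=\pi P_n\beta(E_n-0)
=\pi\sum_{k<n}\frac{P_n}{P_k}\exp\int_{E_k}^{E_n}V(\epsilon)\,d\epsilon,
\qquad \gamma_1=0 .
\end{equation}

We now turn to the interior of a level, where the expansion in $\Theta$ fails. Let $n$
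be odd. The even case follows by the symmetry $f\leftrightarrow\hat f$,
$a\leftrightarrow b$ of (\ref{exact}). Put
\[
Z=w_n/f,\qquad Z_r=w_n/f_r,\qquad K=Z-Z_r-\Theta\ln Z .
\]
Then $Z_r=E_n^r-\epsilon+O(|E_n^r-\epsilon|^2)$ and $w_nb_r(E_n^r)=\pi$. The logarithm
in $K$ is modeled on that in the Fatou coordinate of a parabolic map \cite{mil}. We
descend along the line $\epsilon=E_n^r+\Theta\ln\Theta+iy$, from a small fixed height
$y_0$ to $R\Theta$, with $R$ large.

Suppose that $y/2\le|Z|\le2y$ has held down to height $y$. Then $|Z|\le Cy$ in a disk
of radius $y/2$. In this disk (\ref{pert}) gives $Z'+1=O(y+\Theta/y)$, where we used
$|u''|\le2\pi/y^2$ and $\Theta|\ln\Theta|\le y+\Theta/y$. Cauchy's estimate then gives
$Z''=O(1+\Theta/y^2)$. On the other hand (\ref{pert}) implies
\begin{equation}
K'=-\frac{a_r}{\pi w_n}(Z^2-Z_r^2)-\Theta\frac{Z'}{Z}(Z'+1)+\Theta Z''
+O(\Theta^2/y^2).
\end{equation}
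The first term contains $Z-Z_r=K+\Theta\ln Z$ multiplied by
$Z+Z_r=O(y+\Theta|\ln\Theta|)$. Hence $|K'|\le C(|K|+\Theta+\Theta^2/y^2)$.

At the starting point, $q\to f_1$ and (\ref{dn}) give
$K/\Theta\to d_n+O(y_0\ln y_0)$. Integrating downward we find
\begin{equation}\label{match}
\frac Z\Theta=-\frac{iy}\Theta+\ln\frac Z\Theta+d_n
+O\!\left(y_0|\ln y_0|+\frac\Theta y+\frac{y^2}\Theta\right)+o(1).
\end{equation}
For small $y_0$ and large $R$ this improves the assumed bounds on $|Z|$. By continuity
they hold along the whole segment.

Now fix the shape of $\mu$ and the temperature in units of $\Theta$, and write
\begin{equation}\label{centre}
\epsilon=E_n^*+\Theta\zeta,\qquad E_n^*=E_n^r+\Theta\ln\Theta+\Theta\re d_n,
\qquad v=\im\zeta .
\end{equation}
The causal functions $\Theta/Z$ have convergent subsequences. Let $G$ be a limit. We
multiply (\ref{exact}) by $\Theta$, and in (\ref{match}) let $\Theta\to0$ and then
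$y_0\to0$. The result is
\begin{equation}\label{inner}
{\cal N}[\ln G]=G,\qquad \frac1G+\ln G+\zeta+i\gamma_n=O(1/v)\quad(v\to\infty),
\end{equation}
where $\nu$ and $\theta$ in ${\cal N}$ are measured in units of $\Theta$.

Since $G\sim i/v$, it is the Cauchy transform of a probability measure, and $|G|\le1/v$.
Equation (\ref{taylor}) gives $(\ln G)'=G+O(v^{-2})$. Differentiating this by Cauchy's
estimate and inserting it again, we obtain
\begin{equation}\label{series}
(\ln G)'=G+G^2+O(v^{-3}),
\end{equation}
uniformly in $\re\zeta$. This extends the second relation in (\ref{inner}) from one
vertical line to every sector $|\re\zeta|\le Cv$.

We next show that (\ref{inner}) has only one causal solution. One has
${\cal M}e^{ik\zeta}=m(k)e^{ik\zeta}$, and we assume that
\begin{equation}\label{nonlattice}
\re m(k)=2\int d\mu\,\theta\,\frac{1-\cos k\nu}{\nu^2}>0\qquad\text{for all }k>0 .
\end{equation}
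This holds for $\lambda=\infty$, and for every spectrum with a continuous part. It fails
for a strictly dispersionless phonon.

Let $G$ and $\tilde G$ be two solutions. Put $g=G-\tilde G$ and
$p=(\ln G-\ln\tilde G)'$. By (\ref{inner}), $v^2g\to0$ on each vertical line. By
(\ref{series}),
\[
|g'|\le(2/v+3/v^2)|g|+Cv^{-4}.
\]
Integration from infinity gives $g=O(v^{-3})$, and then $p=O(v^{-3})$, uniformly in
$\re\zeta$. Let $M(v)$ be the supremum of $\max(|g|,|p|)$ at height $v$. If $g\not\equiv0$,
the three-lines theorem makes $\ln M$ convex and decreasing. So
$M(v+t)/M(v)\to e^{-kt}$ for some finite $k\ge0$.

Translate $g$ and $p$ by any points of height $v_j\to\infty$ and divide them by $M(v_j)$.
A subsequence converges to entire functions bounded by $e^{-k\im\zeta}$. By Liouville's
theorem these are $g_\infty e^{ik\zeta}$ and $p_\infty e^{ik\zeta}$. The identity
\begin{equation}\label{gp}
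g'=(\ln G)'g+\tilde Gp
\end{equation}
gives $kg_\infty=0$. In the difference of the two equations (\ref{inner}) the arguments of
the hyperbolic sines are $O(\nu/v_j)$, so that this difference becomes linear. It gives
$g_\infty=p_\infty m(k)/ik$, which means $g_\infty=p_\infty$ for $k=0$.

If $k>0$, all limits vanish by (\ref{nonlattice}). This is impossible when the points are
chosen where the supremum is nearly attained. If $k=0$, we learn that
$M=(1+o(1))\sup|g|$, and (\ref{gp}) yields
\[
M(v)\le(2+o(1))\int_v^\infty M(t)\,\frac{dt}{t}.
\]
The finite number $\sup_{v\ge v_0}v^3M$ is then at most $3/4$ of itself for large $v_0$.
Hence $g=0$.

Uniqueness has two consequences. The rescaled functions converge without passing to
subsequences. Moreover, if $G_1$ is the limit for the lowest level, then
$G_1(\zeta+i\gamma_n)$ solves (\ref{inner}), so it is the limit for level $n$. Write
$G_1(\zeta)=\int D(t)\,dt/(t-\zeta)$. Level $n$ thus has the normalized profile
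\begin{equation}\label{level}
D*L_{\gamma_n},\qquad L_\gamma(t)=\frac{\gamma/\pi}{t^2+\gamma^2},\qquad
t=\frac{E-E_n^*}{\Theta},
\end{equation}
and this profile carries its full weight $2P_n$.

The distribution $D$ is strongly asymmetric. The function $\zeta^2G_1+\zeta$ is causal,
with spectral measure $t^2D(t)$. By (\ref{inner}) it equals $-\ln(-\zeta)+o(1)$ in
sectors. On large scales $t^2D$ therefore tends to the unit step function, that is,
\begin{equation}\label{tails}
\int_t^\infty D\simeq\frac1t,\qquad \int_{-\infty}^{-t}D=o(1/t)\qquad(t\to\infty).
\end{equation}
For $\lambda=\infty$ the profile has no parameter. Equation (\ref{inner}) then reads
$(\ln G)'-(\ln G)''=G$.

It remains to locate $E_n^r$. With $\delta f=f-f_0$ and $\delta\rho=\rho-\rho_0$, the usual
frequency sum gives
\begin{equation}\label{msum}
\int\frac{n_F(E)\,d\delta\rho}{(E-\epsilon)^2}
=(n_F\,\delta f)'-T\sum_m\frac{\delta f(i\omega_m)}{(i\omega_m-\epsilon)^2}.
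\end{equation}
The left side is $(a_r-a_0)/\pi+O(\Theta^2/y^2)$. By (\ref{rate}) the even part of
$\delta f(i\omega)$ is $O(\Theta\min(\omega^2,1))$, and the odd part is
$O(\Theta\min(|\omega|,1))$. Pairing $\pm\omega_m$, one finds that the sum is $O(\Theta)$
for $\Theta\le y\le x$. On the diagonal the first term on the right is at most
$C(1+x/T)e^{-x/T}$, and at fixed $x$ it is exponentially small.

Consider the path which follows the diagonal and then descends to $E_n+i\Theta$. Along it
the integrals of $|a_r-a_0|$ and, likewise, $|b_r-b_0|$ are $O(\Theta)$. By Gronwall's
inequality the chordal distance of $f_r$ and $f_0$ at its end is $O(\Theta)$. Hence
$E_n^r-E_n=O(\Theta)$, and
\begin{equation}\label{shift}
E_n^*=E_n-\Theta\ln(1/\Theta)+O(\Theta).
\end{equation}

\section{Infrared Absorption}

We first consider the absorption between the lines. The distributions in (\ref{rhoexp})
are supported on a half line, up to exponentially decaying tails of weight $o(\Theta^2)$.
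Their convolution can therefore be expanded term by term:
\[
\rho^>*\hat\rho^>=\rho_r*\hat\rho_r
+\Theta(\rho_0^>*\hat\rho_1+\rho_1*\hat\rho_0^>)+o(\Theta).
\]
The first term contains only allowed lines. Away from them (\ref{conv}) and (\ref{beta})
give
\begin{equation}\label{cont}
\frac{\re\sigma(\omega)}{\sigma_N}=\frac{2\pi^2\Theta}{\omega}\sum_{E_n<\omega}
\frac{P_n\,\beta(\omega-E_n)}{1+\eta_n\sin\varphi(\omega-E_n)}+o(\Theta).
\end{equation}
Since $\re\sigma$ is positive, this holds after integration over any fixed closed interval
of positive frequencies which contains no allowed line. The coefficient of $\Theta$
involves only the limiting solution.

Equation (\ref{cont}) does not require the dirty limit. By (\ref{sigma}),
$z-1=(a-\frac\pi2{\cal M}f)/c_0f$, and $1/c_0\le C\Theta$ even without impurities. The
bounds (\ref{harnack}) and (\ref{descent}) give $|z-1|\le C\Theta(x/y)^4$. Where this is
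below $1/4$ we expand ${\bf g}_s$ in $z-1$. Elsewhere we use the causality of the matrix
${\bf g}_s$. In both cases it differs from its value at $z=1$ by at most
$C\Theta(x/y)^5/(1+s^2)$. Its value at $\epsilon_0$ bounds the thermal weight, and the
weight in $|E|<2\Theta$, by $C\Theta^2/(1+s^2)$. The argument after (\ref{poly}) thus
applies under the $s$ integral in (\ref{kubo}).

The off-diagonal spectral density is $O(\Theta)$ and enters only squared. To first order
the upper diagonal element acquires the extra term
\[
\frac1{c_0}\,\frac{s^2-1}{(1+s^2)^2}\left(a_0-\frac\pi2f_0'\right).
\]
At positive energies its imaginary part is confined to the odd levels. The corresponding
term of the lower element is confined to the even levels. These terms affect only the
allowed lines, and (\ref{cont}) holds at any impurity concentration.

The function $\beta$ jumps by $1/P_m$ at $E_m$. If $m$ and $n$ have the same parity, the
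denominator in (\ref{cont}) equals 2 at this point. Every forbidden transition therefore
produces an upward step, and no line of weight $\Theta$. For $m\ne n$ its height, in units
of $\sigma_N$, is
\begin{equation}\label{steps}
\frac{\pi^2\Theta}{E_m+E_n}\left(\frac{P_m}{P_n}+\frac{P_n}{P_m}\right).
\end{equation}
For $m=n$ there is only one term, and the residue cancels. In particular the absorption of
order $\Theta$ vanishes below $2\Delta_0$ and sets in with the value
\begin{equation}\label{edge}
\frac{\re\sigma(2\Delta_0+0)}{\sigma_N}\simeq\frac{\pi^2\Theta}{2\Delta_0}.
\end{equation}
Here the limit $\Theta\to0$ is taken before $\omega\to2\Delta_0$.

The origin of the edge is seen in (\ref{beta}). Above each level, phonon emission opens a
continuum which contains both parities. A photon can place one quasiparticle in the lowest
level and the other in the part of this continuum which has the opposite parity.

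The published values \cite{com95} are $E_n=1.16,\ 3.04,\ 4.30$ and
$P_n=0.71,\ 0.48,\ 0.34$. The steps at $2E_1$, $E_1+E_3$ and $2E_2$ then have the heights
$4.3\,\Theta$, $4.6\,\Theta$ and $1.6\,\Theta$. At infinite coupling, where $T_c=0.1827$,
the first step is $0.78\,T/T_c$. This accounts for the weak threshold, growing with
temperature, which was noticed in Ref.~\cite{cdrs}. For an Einstein phonon at $T=0$ the
step is $2.1/\sqrt\lambda$, so the selection rule is approached very slowly. To first order
the whole continuum at $T=0$ and finite $\lambda$ coincides with that at $\lambda=\infty$
and $T/T_c=2.74/\sqrt\lambda$.

We now turn to the allowed lines, in the dirty limit and under condition
(\ref{nonlattice}). The profiles (\ref{level}) exhaust the weights of their levels, and
can be inserted in (\ref{conv}). The pair $m$ odd, $n$ even contributes
\begin{equation}\label{shape}
\frac{\re\sigma(\omega)}{\sigma_N}\simeq\frac{4\pi^2P_mP_n}{(E_m+E_n)\,\Theta}\,
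\bigl(D*D*L_{\gamma_m+\gamma_n}\bigr)\!\left(\frac{\omega-\omega_{mn}}{\Theta}\right),
\end{equation}
in the sense of weak convergence in the rescaled frequency. The line is located at
\begin{equation}\label{pos}
\omega_{mn}=E_m^*+E_n^*=E_m+E_n-2\Theta\ln(1/\Theta)+O(\Theta).
\end{equation}
Contributions of pairs with equal frequency, if there are any, are to be added.

All lines are thus built from one profile $D*D$. Their widths are linear in $\Theta$, hence
linear in $T$ at infinite coupling, although the number of thermal quasiparticles is
negligible. By (\ref{tails}) the lower and upper wings fall off on average as
$\gamma/\pi t^2$ and $(2+\gamma/\pi)/t^2$, with $\gamma=\gamma_m+\gamma_n$. The double poles
of (\ref{cont}) have exactly these coefficients, since $P_n\beta(E_n-0)=\gamma_n/\pi$ and
$P_n\beta(E_n+0)=1+\gamma_n/\pi$.

For the main line $\gamma=\gamma_2$. A rough evaluation of (\ref{gamma}) by hand, from the
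published levels, gives $\gamma_2\approx1.9$. At high energies $\varphi\simeq E^2/\pi$ and
$V=O(E^{-2})$ \cite{com95,wu21}, so that $P_n\propto n^{-1/2}$ and $\gamma_n\simeq2\pi n/3$.
Comparison with the level spacing suggests that of the order of $\Theta^{-2/3}$ levels
remain resolved. This last statement is only an estimate, because our expansion holds at
fixed $n$.

Equation (\ref{pos}) also accounts for two opposite trends reported in Ref.~\cite{cdrs}.
Measured in units of the limiting gap, a line moves down as the temperature rises. Measured
in units of the actual lowest level, as is natural at finite $\lambda$, the main line lies
at
\begin{equation}
\frac{\omega_{12}}{E_1^*}=\frac{E_1+E_2}{E_1}
+\frac{E_2-E_1}{E_1^2}\,\Theta\ln\frac1\Theta+O(\Theta),
\end{equation}
and moves up as the coupling is reduced.

\section{Conclusion}

We have extended the line spectrum (\ref{lines}) to large finite coupling and nonzero
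temperature. Thermal and zero-point motion of the ions act through the single energy
$\Theta$. They restore an absorption edge at $2\Delta_0$ of height $\pi^2\Theta/2\Delta_0$,
followed by the universal continuum (\ref{cont}), which has a further edge at every
forbidden frequency. The allowed lines acquire the asymmetric shapes (\ref{shape}), with the
widths (\ref{gamma}) and a common logarithmic red shift.

The derivation takes as given the properties of the limiting solution listed in Sec.~II,
which in Refs.~\cite{com95,wu21} rest partly on numerical work. The continuum formula holds
for any purity and includes Einstein phonons. The line shapes require the dirty limit and
condition (\ref{nonlattice}). We have not determined the rounding of the edges. The results
are asymptotic in $\Theta$ and we have not tested their accuracy at moderate coupling. They
are statements about the Eliashberg equations, whose applicability to real electron-phonon
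systems at very large $\lambda$ is a separate question \cite{yuz22}.

\end{document}
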